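# Multiplicity one for homomorphisms between Weyl modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group in characteristic $p>0$. We prove that all Hom-spaces between Weyl modules for $G$ are at most one-dimensional exactly when every component of the root system has type $A_1$, $A_2$ or $B_2$. For a simple group of any other type, and every $p$, almost every Weyl module has two independent maximal vectors of the same weight. It follows that, for odd $p$, the Hom-spaces between Specht modules with at most $n$ rows are all at most one-dimensional only when $n\le 3$. We end by deciding when all integral $\mathrm{Ext}^1$ groups between Weyl modules are cyclic.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. The Weyl modules $\Delta(\lambda)$ play for $G$ the role that Verma modules play for a complex semisimple Lie algebra. A non-zero homomorphism between Verma modules is unique up to a scalar, and one would like to know when the same is true of Weyl modules. We say that $G$ has *multiplicity one* if
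$$\dim\operatorname{Hom}_G(\Delta(\mu),\Delta(\lambda))\le 1\quad\text{for all dominant }\lambda,\mu .$$

For $SL_2$ this is clear. Cox and Parker [7] proved it for $SL_3$ with $p\geq 3$, and Maliakas and Stergiopoulou [17] have recently added the case $p=2$. The property fails in general. Dodge [8] found large Hom-spaces in type $A$, and Lyle [16] gave examples for $SL_n$ with $n\ge5$ in every characteristic. For generalised Verma modules there is an earlier example in type $D_4$, due to Irving [13].

Doty [9] calls a module *ambiguous* if it has two independent maximal vectors of the same weight. He found by computer some ambiguous Weyl modules for $G_2$ with $p=2$, and remarked that Weyl modules of small highest weight are usually unambiguous. To our knowledge the question was open for $SL_4$, for $Sp_4$, for $G_2$ in odd characteristic and for types $B_3$ and $C_3$.

We answer it for every group and every prime.

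**Theorem 1.1.**

(i) *The group $G$ has multiplicity one if and only if every irreducible component of its root system has type $A_1$, $A_2$ or $B_2$.*

(ii) *Let $G$ be simple and simply connected of rank $n$, and not of type $A_1$, $A_2$ or $B_2$. There is $\delta>0$ such that $\Delta(\lambda)$ is ambiguous for all but $O(C^{n-\delta})$ of the $C^n$ dominant weights whose coordinates are less than $C$.*

Thus ambiguity either never occurs or almost always occurs, and $p$ does not affect which. We do not determine here which of the Hom-spaces for $Sp_4$ are non-zero.

Section 2 collects general facts, and Section 3 the rank two data. Section 4 explains our method for bounding Hom-spaces. Like Cox and Parker we use translation functors and $p$-filtrations. The new step is to let the homogeneous coordinate ring of the flag variety act on all of these filtrations at once, so that a few relations in low degree constrain homomorphisms for arbitrary weights. In Section 5 this gives a short proof for $SL_3$ and then settles $Sp_4$.

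Section 6 treats all other types by a single construction. One maximal vector comes from the socle of a baby Verma module. A second, of the same weight, is built from a Coxeter element. Section 7 gives an explicit example for $SL_4$, and the last two sections contain applications.

## 2. Preliminaries

Our notation follows [14], where the unproved statements of this section can be found. Unless stated otherwise, $G$ is simple and simply connected of rank $n$.

Fix $T\subset B$, with $B$ corresponding to the negative roots. Let $X$ be the weight lattice, $X_e$ the set of $p^e$-restricted weights, and $\alpha_i,\omega_i,s_i$ the simple roots, fundamental weights and simple reflections. Write $\nu^i=\langle\nu,\alpha_i^\vee\rangle$. Put $H^i=R^i\operatorname{ind}_B^G$ and $\nabla(\lambda)=H^0(\lambda)$. Then
$$\hom(\lambda,\mu):=\dim\operatorname{Hom}_G(\nabla(\lambda),\nabla(\mu))=\dim\operatorname{Hom}_B(\nabla(\lambda),k_\mu)$$
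is also the dimension of $\operatorname{Hom}_G(\Delta(\mu),\Delta(\lambda))$, and of the space of maximal vectors of weight $\mu$ in $\Delta(\lambda)$. It is zero unless $\lambda$ and $\mu$ are dominant, $\mu\le\lambda$ and $\mu\in W_p\cdot\lambda$.

We have $H^1(\eta)=0$ if $\eta+\rho$ is dominant. For dominant $\eta,\eta'$ the multiplication $\nabla(\eta)\otimes\nabla(\eta')\to\nabla(\eta+\eta')$ is onto [14, II.14.20]. The equivalence with the Steinberg block gives
$$\hom((p-1)\rho+p\lambda,(p-1)\rho+p\mu)=\hom(\lambda,\mu).\tag{2.1}$$

The next reduction is the one used in [7, §5].

**Lemma 2.1.** *Let $\lambda,\mu$ be dominant weights in one $W_p$-orbit. Let $\bar\lambda,\bar\mu$ be weights in one $W_p$-orbit, lying in the closures of the facets of $\lambda,\mu$ respectively. Then $\hom(\lambda,\mu)\le\hom(\bar\lambda,\bar\mu)$ provided that either*

(a) *$\bar\mu$ lies in the upper closure of the facet of $\mu$, or*

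(b) *$\bar\lambda$ is dominant and lies in the lower closure of the facet of $\lambda$.*

*Proof.* In case (a), $\nabla(\mu)$ is a submodule of the translate of $\nabla(\bar\mu)$. In case (b), $\nabla(\lambda)$ is a quotient of the translate of $\nabla(\bar\lambda)$. Now use adjointness and [14, II.7.11–13]. ∎

For $q=p^e$ let $Z_e(\lambda)=\operatorname{ind}_B^{G_eB}\lambda$, so that $\nabla(\lambda)=\operatorname{ind}_{G_eB}^GZ_e(\lambda)$. This module has simple socle and simple head [14, II.9.6]. The socle has highest weight $\lambda$. If $\lambda=(q-1)\rho+\tau+q\nu$ with $\tau\in X_e$ and $\nu\in X$, then
$$\operatorname{hd}Z_e(\lambda)=L((q-1)\rho+w_0\tau)\otimes q\nu .\tag{2.2}$$
Write $Z=Z_1$. All weights of $Z(\lambda)$ are at most $\lambda$, and $\lambda-p\alpha_i$ is not one of them.

For $\xi\in X_1$ and a $B$-module $E$, let $\xi[E]$ be the $G_1B$-module $L(\xi)\otimes E^F$. Then
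$$R^i\operatorname{ind}_{G_1B}^G\xi[E]=L(\xi)\otimes H^i(E)^F.\tag{2.3}$$
We say that the module $\xi[E]$ and the weights $\xi+p\nu$ have *type* $\xi$.

**Lemma 2.2.** *Fix a simple root $\alpha$, with minimal parabolic $P\supset B$. For $\lambda\in X$ let $a\equiv\langle\lambda+\rho,\alpha^\vee\rangle \pmod p$ with $1\le a\le p$. There are submodules $K(\lambda)\subseteq Z(\lambda)$, with $K(\lambda+p\nu)=K(\lambda)\otimes p\nu$, such that:*

(a) *$K(\lambda)=Z(\lambda)$ if $a=p$, and otherwise $Z(\lambda)/K(\lambda)\cong K(\lambda-a\alpha)$;*

(b) *if $\langle\lambda+\rho,\alpha^\vee\rangle=a$, then $K(\lambda)$ is a $G_1P$-module and $\operatorname{ind}_{G_1B}^GK(\lambda)=\nabla(\lambda)$.*

*Proof.* Let $P_1$ be the Frobenius kernel of $P$. By $SL_2$ theory, $\operatorname{ind}_B^{P_1B}\lambda$ has a simple socle of dimension $a$. If $a<p$, the quotient is simple of highest weight $\lambda-a\alpha$. Obtain $K(\lambda)$ by applying the exact functor $\operatorname{ind}_{P_1B}^{G_1B}$ to the socle. In (b) this socle is the $P$-module $\operatorname{ind}_B^P\lambda$, and the claims follow from the tensor identity. ∎

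**Lemma 2.3.** *Let $\lambda$ be dominant with $a=\langle\lambda+\rho,\alpha^\vee\rangle<p$, and put $\lambda^+=\lambda+(p-a)\alpha$. Then $\nabla(\lambda)$ is a quotient of $\nabla(\lambda^+)$ in each of the following cases:*

(a) *$\eta+\rho$ is dominant for every composition factor $\xi[\eta]$ of $Z(\lambda^+)$;*

(b) *$\eta+\alpha+\rho$ is dominant for every composition factor $\xi[\eta]$ of $Z(\lambda)$.*

*Proof.* We have $Z(\lambda^+)/K(\lambda^+)\cong K(\lambda)$, and $K(\lambda^+)$ is a quotient of $Z(\lambda)\otimes p\alpha$. Either hypothesis gives $R^1\operatorname{ind}K(\lambda^+)=0$. ∎

## 3. Rank two data

Let $G$ be $SL_3$ or $Sp_4$, with natural module $V=\nabla(\omega_1)$. Take a weight basis $u_1,u_2,\dots$ of $V$ in decreasing order of weight, and let $S$ be the quotient $B$-module with basis $u_1,u_2$. We regard the $u_i$ as sections of the associated rank two bundle on $G/B$.

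Let $x_i\in\nabla(\omega_1)$ be the image of $u_i$ in the quotient line bundle, and put $y_{ij}=u_i\wedge u_j\in\nabla(\omega_2)$. The $x_i$ and $y_{ij}$ generate the ring $\bigoplus_\nu\nabla(\nu)$, and
$$u_iy_{jk}-u_jy_{ik}+u_ky_{ij}=0,\qquad x_iy_{jk}-x_jy_{ik}+x_ky_{ij}=0.\tag{3.1}$$
For $Sp_4$ we also have $y_{14}=\pm y_{23}$.

Let $I_i$ be the sum of the weight spaces of $\nabla(\omega_i)$ other than the highest. As a $B$-module, $I_1$ is generated by $x_2$. Similarly $I_2$ is generated by $y_{13}$, except that for $Sp_4$ with $p=2$ we also need $y_{23}$.

**Lemma 3.1.** *Let $\{i,j\}=\{1,2\}$ and let $\nu$ be dominant with $\nu^i\geq1$. The weights of $\nabla(\nu)/I_i\nabla(\nu-\omega_i)$ lie in $\nu-\mathbb N\alpha_j$ and have multiplicity one.*

*Proof.* By (3.1), the quotient is spanned by monomials in $x_1,y_{12},y_{13}$ if $i=1$, and by monomials in $y_{12},x_1,x_2$ if $i=2$. ∎

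For the rest of this section let $G=Sp_4$. We use coordinates in which
$$\alpha_1=\varepsilon_1-\varepsilon_2,\quad\alpha_2=2\varepsilon_2,\quad\omega_1=\varepsilon_1,\quad\omega_2=\varepsilon_1+\varepsilon_2,\quad\rho=(2,1).$$
The vectors $u_1,\dots,u_4$ have weights $\varepsilon_1,\varepsilon_2,-\varepsilon_2,-\varepsilon_1$. Write $\langle l_1,l_2\rangle$ for the weight $\lambda$ with $\lambda+\rho=(l_1,l_2)$. It is dominant when $l_1>l_2>0$. The multiset $\{l_1^2,l_2^2\}$ modulo $p$ is an invariant of its linkage class, and of its $G_1$-block.

Put $Y(\kappa)=H^0(S\otimes\kappa)$, where $\kappa+\rho$ is dominant. If $\kappa^1=-1$, then all cohomology of $S\otimes\kappa$ vanishes, because $S$ is a module for the parabolic of $\alpha_1$. Otherwise Kempf vanishing applies to both weights of $S\otimes\kappa$. Hence $H^1(S\otimes\kappa)=0$ in all cases, and:

- if $\kappa$ is not dominant, $Y(\kappa)$ is $0$ or $\nabla(\kappa+\varepsilon_2)$;
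- if $\kappa$ is dominant, $Y(\kappa)$ has a filtration by $\nabla(\kappa+\varepsilon_2)$ and $\nabla(\kappa+\varepsilon_1)$, and the map $V\otimes\nabla(\kappa)\to Y(\kappa)$ is onto.

Now suppose that $p$ is odd. Let $t=(p-1)/2$, and for $0<r<p$ let $r'=p-r$. Define restricted weights
$$\mathsf v_r=\langle p,r\rangle,\qquad \mathsf h_r=\langle p+r,p\rangle,$$
$$\mathsf a=\langle p+t,t\rangle,\quad \mathsf b=\langle p+t,t+1\rangle,\quad \mathsf c=\langle t+1,t\rangle,\quad \mathsf d=\langle p+t+1,t+1\rangle .$$
A weight on a wall $l_i\equiv0$ has type $\mathsf v_r$ or $\mathsf h_r$. Each wall $l_1\equiv\pm l_2$ contains a weight of type $\mathsf a,\mathsf b,\mathsf c$ or $\mathsf d$. These four types are the weights with residues $(\pm t,\pm t)$.

**Lemma 3.2.** *The modules $\nabla(\xi)$ are simple for $\xi=\mathsf v_r,\mathsf h_r,\mathsf a,\mathsf b,\mathsf c$, and $\operatorname{ch}L(\mathsf d)=\operatorname{ch}\nabla(\mathsf d)-\operatorname{ch}\nabla(\mathsf a)$. The following table lists, for each type $\xi$, the weights $\eta$ such that $\xi[\eta]$ is a composition factor. Each occurs once.*

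| module | | | | |
|---|---|---|---|---|
| $Z(\mathsf v_r)$ | $\mathsf v_r:\ 0,-\omega_2,-2\varepsilon_1$ | $\mathsf v_{r'}:\ -\varepsilon_2,-\varepsilon_1,-\rho$ | $\mathsf h_r:\ -\varepsilon_1$ | $\mathsf h_{r'}:\ -\omega_2$ |
| $Z(\mathsf a)$ | $\mathsf a:\ 0,-\omega_2$ | $\mathsf b:\ -\varepsilon_2,-\varepsilon_1$ | $\mathsf c:\ 0,-2\varepsilon_2,-\omega_2,-2\varepsilon_1$ | $\mathsf d:\ -\omega_2$ |
| $Z(\mathsf b)$ | $\mathsf b:\ 0,-\omega_2$ | $\mathsf a:\ -\varepsilon_2,-\varepsilon_1$ | $\mathsf c:\ \varepsilon_2,-\varepsilon_2,-\varepsilon_1,-\rho$ | $\mathsf d:\ -\varepsilon_1$ |

*Proof.* These are wall cases of Jantzen's generic decomposition patterns [15], and can be checked directly. The Jantzen sum is zero for the first five weights, and is $\operatorname{ch}\nabla(\mathsf a)$ for $\mathsf d$. Put $A(l)=\sum_w\operatorname{sgn}(w)e^{wl}$. Then
$$A(\rho)\operatorname{ch}Z(\lambda)=e^{\lambda+\rho-p\rho}A(p\rho),\qquad A(\rho)\operatorname{ch}\nabla(\xi)=A(\xi+\rho).$$
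Sort the terms by their residues modulo $p$. Each row of the table becomes four identities between Laurent polynomials in $e^{p\varepsilon_1},e^{p\varepsilon_2}$. These do not depend on $p$ or $r$, and follow on expanding. ∎

By the *layers* of a filtration we mean its successive quotients.

**Lemma 3.3.** *These three modules have $G_1B$-filtrations with the following layers, all other layers being simple:*

- *$\mathsf v_{r'}[S\otimes-\omega_2]$ and $\mathsf v_r[S\otimes-\rho]$ in $Z(\mathsf v_r)$;*
- *$\mathsf b[S\otimes-\omega_2]$ in $Z(\mathsf a)$;*
- *$\mathsf a[S\otimes-\omega_2]$ and $\mathsf c[S\otimes-\omega_2]$ in $Z(\mathsf b)$.*

*For $Z(\mathsf b)$ the filtration passes through the submodule $K(\mathsf b)$ defined by $\alpha_1$, and $\mathsf c[\varepsilon_2]$ is the next layer.*

*Proof.* Apply Lemma 2.2 with $\alpha=\alpha_1$ to $\lambda_0\in\{\mathsf v_r,\mathsf a,\mathsf b\}$. The $G_1P$-composition factors of $K(\lambda_0)$ have the form $\xi[E]$ with $E$ a simple $P$-module. The quotient $Z(\lambda_0)/K(\lambda_0)$ is
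$$K(\mathsf h_r)\otimes(-p\varepsilon_1),\qquad 0,\qquad K(\mathsf c)\otimes p\varepsilon_2$$
respectively. It is thus a $G_1P$-module twisted by $p\theta$, with $\theta=-\varepsilon_1$ for $\mathsf v_r$ and $\theta=\varepsilon_2$ for $\mathsf b$.

So if $\xi[\eta]$ occurs in $K(\lambda_0)$, then so does $\xi[s_1\eta]$. If it occurs in the quotient, then so does $\xi[\theta+s_1(\eta-\theta)]$.

For $\eta=-\varepsilon_2$ the second alternative would require the weight $(-2,1)$, which is not in the table. Hence $-\varepsilon_2$ and $-\varepsilon_1$ are the weights of a simple $P$-module, which is $S\otimes-\omega_2$. For $\mathsf v_r[-2\varepsilon_1]$ the first alternative would require $-2\varepsilon_2$. So the second holds, and gives $S\otimes-\rho$. Finally, $\mathsf c[\varepsilon_2]$ is the socle of $K(\mathsf c)\otimes p\varepsilon_2$. ∎

**Lemma 3.4.** *The following modules have simple $G_1T$-head, with the highest weight shown.*

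| $\nabla(\mathsf v_r+p\rho)$ | $\nabla(\mathsf b+p\rho)$ | $\nabla(\mathsf a+p\omega_2)$ | $\nabla(\mathsf v_r+p\omega_2)$ | $\nabla(\mathsf b+p\omega_2)$ |
|---|---|---|---|---|
| $\mathsf v_{r'}$ | $\mathsf c$ | $\mathsf d$ | $\mathsf h_{r'}$ | $\mathsf b$ |

*Proof.* Donkin's tilting module conjecture holds for $B_2$ in all characteristics [2, Theorem 1.1.1]. That is, for $\tau\in X_1$ the tilting module $T((p-1)\rho+\tau)$ is the $G_1T$-projective cover of $L((p-1)\rho-\tau)$. Its quotient $\nabla((p-1)\rho+\tau)$ has the same head. This gives the first three entries.

By Lemma 2.3(b) with $\alpha=\alpha_1$, the last two modules are quotients of $\nabla\langle 2p+r,p\rangle$ and $\nabla\langle 2p+t+1,p+t\rangle$. To these the same argument applies. ∎

The points where two walls $l_1\equiv l_2$ and $l_1\equiv -l_2$ cross with $l_i\equiv p/2$ are not weights, so we cannot translate onto them. The following functor serves as a substitute. (Similar summands of $V\otimes-$ appear for category $\mathcal O$ in [10].)

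Consider modules for $G_1$, $G_1B$ or $G$ whose $G_1$-composition factors have types $\mathsf a,\mathsf b,\mathsf c,\mathsf d$. For such a module $M$, let $\Phi M$ be the largest summand of $V\otimes M$ of the same kind. The functor $\Phi$ is exact and self-adjoint, and commutes with $\operatorname{ind}_{G_1B}^G$. Each of $\Phi Z(\mu)$ and $\Phi\nabla(\mu)$ is an extension of two modules $Z$, respectively $\nabla$, with the following highest weights.

| type of $\mu$ | submodule | quotient |
|---|---|---|
| $\mathsf a$ | $\mu+\varepsilon_2$, type $\mathsf b$ | $\mu+\varepsilon_1$, type $\mathsf c$ |
| $\mathsf b$ | $\mu-\varepsilon_2$, type $\mathsf a$ | $\mu+\varepsilon_1$, type $\mathsf d$ |
| $\mathsf c$ | $\mu-\varepsilon_1$, type $\mathsf a$ | $\mu+\varepsilon_2$, type $\mathsf d$ |
| $\mathsf d$ | $\mu-\varepsilon_1$, type $\mathsf b$ | $\mu-\varepsilon_2$, type $\mathsf c$ |

**Lemma 3.5.** *The $G_1$-socle of $\Phi Z(\mu)$ is simple, of type $\mathsf a$ or $\mathsf b$. The highest weight of $\Phi Z(\mu)$ exceeds that of its socle by $\alpha_1+\alpha_2$ in the first case, and by $\alpha_1$ in the second.*

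*Proof.* The characters in Lemma 3.2 give $\Phi L(\mathsf c)=\Phi L(\mathsf d)=0$. By adjointness neither type occurs in the socle. So the socle is that of the submodule in the table. ∎

## 4. Overall strategy

Let $G$ be $SL_3$, or $Sp_4$ with $p$ odd. Fix $\lambda_0,\xi\in X_1$, and a $G_1B$-filtration of $Z(\lambda_0)$ with layers $\xi_j[E_j]$, the first being $\lambda_0[0]$. Assume that $H^1(E_j\otimes\nu)=0$ whenever $\xi_j=\xi$ and $\nu$ is dominant. For the filtrations of Lemma 3.3 this holds for every $\xi$, except for type $\mathsf c$ in $Z(\mathsf a)$, which we never use.

Tensoring with $p\nu$ and inducing gives a filtration of $\nabla(\lambda_0+p\nu)$. We call $\nu$ the *degree*. By (2.3), the $j$th layer embeds in $L(\xi_j)\otimes H^0(E_j\otimes\nu)^F$. This is an equality when $\xi_j=\xi$. Indeed, the cokernel embeds in $R^1\operatorname{ind}$ of the preceding term of the filtration, which has no factor of type $\xi$.

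Let $N$ be a $G_1B$-module with $G_1$-socle $\xi[m]$, and put $\lambda=\lambda_0+p\nu$. We wish to bound
$$\operatorname{Hom}_G(\nabla(\lambda),\operatorname{ind}N)=\operatorname{Hom}_{G_1B}(\nabla(\lambda),N).$$
Take a non-zero $\varphi$ in the second space, and the first layer on which it does not vanish. That layer is $G_1$-semisimple, so it maps into $\xi[m]$. It therefore has type $\xi$, and $\varphi$ yields a non-zero $B$-map
$$\psi:H^0(E_j\otimes\nu)\to k_m,$$
the *symbol* of $\varphi$. The symbols on a given layer, together with $0$, form a vector space. The dimension of the Hom-space is the sum of the dimensions of these spaces.

If $E_j$ is a character $\eta$, the space of symbols has dimension at most $\hom(\nu+\eta,m)$, which is known by induction. The main task is to show that two different layers never carry symbols simultaneously.

For $\eta\in X$ put $N_\eta=N\otimes p(\eta-m)$, so that $N_\eta$ has socle $\xi[\eta]$. Consider a layer of type $\xi$ in a dominant degree $\nu_0$. We call a vector $s\in H^0(E_j\otimes\nu_0)$ of weight $\eta$ *dead* if every $G_1T$-map $\nabla(\lambda_0+p\nu_0)\to N_\eta$ that vanishes on the earlier layers also vanishes on $L(\xi)\otimes s$.

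**Lemma 4.1.** *Suppose that $\nu-\nu_0$ is dominant. Every symbol on the $j$th layer in degree $\nu$ kills $s\nabla(\nu-\nu_0)$, for all $s$ in the $B$-submodule generated by the dead vectors of degree $\nu_0$.*

*Proof.* The vectors $s$ with $\psi(s\nabla(\nu-\nu_0))=0$ form a $B$-submodule, so we may take $s$ dead, of weight $\eta$. Let $g\in\nabla(\nu-\nu_0)$ be a weight vector. Then $\psi(sg)=0$ unless $g$ has weight $m-\eta$.

In that case, multiplication by $g^p$ is a $G_1$-map $\nabla(\lambda_0+p\nu_0)\to\nabla(\lambda)$. It respects the filtrations and acts on the layers as multiplication by $g$. Its composite with $\varphi$ is a $G_1T$-map to $N_\eta$ that vanishes on the earlier layers. So $\psi(sg)=0$. ∎

**Lemma 4.2.**

(a) *Suppose that $\nabla(\lambda_0+p\nu_0)$ has simple $G_1T$-head, whose highest weight is not a weight of $N_\eta$. Then all vectors of weight $\eta$ in degree $\nu_0$ are dead.*

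(b) *Let $\xi=\lambda_0$ and $a=\langle\lambda_0+\rho,\alpha_i^\vee\rangle<p$. Put $\eta=\omega_i-\alpha_i$, and suppose that $\lambda_0+p\eta+(p-a)\alpha_i$ is not a weight of $N_\eta$. Then the vector of weight $\eta$ in the first layer in degree $\omega_i$ is dead. Hence, if $\nu^i\ge1$, the first layer carries a symbol only if $m\in\nu-\mathbb N\alpha_j$, where $j\neq i$.*

(c) *Let $\xi=\lambda_0$ and $N=Z(\mu)$, and suppose that $\langle\lambda_0+\rho,\alpha_i^\vee\rangle<p$ for $i=1,2$. Then the first layer carries a symbol only if $\mu=\lambda$.*

*Proof.* (a) The module is generated over $G_1$ by that weight space, so it has no non-zero map to $N_\eta$.

(b) The $\alpha_i$-string through the highest weight of $\nabla(\lambda_0+p\omega_i)$ is the induced $SL_2$-module of highest weight $p+a-1$. Let $F_i$ be the root vector for $-\alpha_i$. Then $F_i^{p-a}$ maps the weight space at depth $a$ onto that at depth $p$, with coefficient $(p-1)(p-2)\cdots a\neq0$. By hypothesis every $G_1T$-map to $N_\eta$ kills the first of these spaces, and so it kills the second. Now apply Lemmas 4.1 and 3.1.

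(c) The hypothesis of (b) holds for both roots. So $m$ is a weight of $\nabla(\nu)$, and $\nu-m$ does not involve $\alpha_i$ when $\nu^i\geq1$. This forces $m=\nu$. ∎

## 5. Dimensions of Hom-spaces

We first reprove the result of [7] and [17], as it shows the method in its simplest form.

**Theorem 5.1.** *The group $SL_3$ has multiplicity one for all $p$.*

*Proof.* Use the basis $\omega_1,\omega_2$, and induct on the coordinate sum $s$ of $\lambda+\rho$. Each replacement below keeps this sum at most $p\lceil s/p\rceil$, and the inductive hypothesis is applied only to weights with sum at most $\lceil s/p\rceil<s$.

By Lemma 2.1(a) and (2.1) we may assume that $\mu$ has type $\lambda_0$, where $\lambda_0+\rho=(r,p-r)$ and $0<r<p$. The composition factors of $Z(\lambda_0)$ are $\lambda_0[0]$, $\lambda_0[-\rho]$ and two modules $\xi_i[-\omega_i]$ with $\xi_i\ne\lambda_0$. This follows from characters as in Lemma 3.2; compare [7, §3].

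If $\lambda$ does not have type $\lambda_0$, then by symmetry we may assume $\lambda+\rho=(pi,pj+r)$. If $j\geq1$, apply Lemma 2.1(b) and (2.1). If $j=0$, Lemma 2.3(a) lets us replace $\lambda$ by $\lambda_0+p(i-1,1)$.

So let $\lambda=\lambda_0+p\nu$ and $\mu=\lambda_0+pm\neq\lambda$. By Lemma 4.2(c) only the layer $\lambda_0[-\rho]$ can carry a symbol. Hence $\hom(\lambda,\mu)\le\hom(\nu-\rho,m)\le1$. ∎

For $Sp_4$ we must prove two statements together.

- $(\mathrm H_\lambda)$: $\hom(\lambda,\mu)\le1$ for all $\mu$.
- $(\Phi_\lambda)$: if $p$ is odd and $\lambda$ has type $\mathsf a$ or $\mathsf b$, then $\dim\operatorname{Hom}_G(\nabla(\lambda),\Phi\nabla(\mu))\le1$ for all $\mu$ of type $\mathsf a,\mathsf b,\mathsf c$ or $\mathsf d$.

**Lemma 5.2.** *Let $p$ be arbitrary and $\kappa$ dominant. Assume $(\mathrm H_\kappa)$, $(\mathrm H_{\kappa+\varepsilon_1})$, $(\mathrm H_{\kappa+\varepsilon_2})$ and $(\Phi_\kappa)$. Then the space $D$ of $B$-maps $Y(\kappa)\to k_m$ that kill $u_3\nabla(\kappa)+u_4\nabla(\kappa)$ is at most one-dimensional.*

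*Proof.* The filtration of $Y(\kappa)$ gives
$$\dim D\le\hom(\kappa+\varepsilon_1,m)+\hom(\kappa+\varepsilon_2,m).$$
Also $D$ embeds in $\operatorname{Hom}_B(S\otimes\nabla(\kappa),k_m)$, so
$$\dim D\le\hom(\kappa,m-\varepsilon_1)+\hom(\kappa,m-\varepsilon_2).$$
Suppose that $\dim D\ge2$. Then all four terms are non-zero. Write $\kappa=\langle k_1,k_2\rangle$ and $m=\langle n_1,n_2\rangle$.

The weights $\kappa+\varepsilon_1$ and $\kappa+\varepsilon_2$ are linked, which forces $k_1\equiv k_2\pmod p$. (For odd $p$ compare sums of squares; for $p=2$ compare residues.) Likewise $n_1\equiv n_2$. As $\kappa+\varepsilon_1$ is linked to $m$, we get $(k_1+1)^2\equiv k_1^2\equiv n_1^2$.

Thus $p$ is odd, $\kappa$ has type $\mathsf a$, and $m$ has type $\mathsf a$ or $\mathsf d$. But then $Y(\kappa)=\Phi\nabla(\kappa)$, and $D$ embeds in $\operatorname{Hom}_G(\nabla(\kappa),\Phi\nabla(m))$. This contradicts $(\Phi_\kappa)$. ∎

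**Theorem 5.3.** *The group $Sp_4$ has multiplicity one for all $p$.*

*Proof for odd $p$.* We prove $(\mathrm H_\lambda)$ and $(\Phi_\lambda)$ for $\lambda=\langle l_1,l_2\rangle$ by induction on $l_1$. The case $\lambda=0$ is trivial, so let $l_1\geq3$. Even after the replacements made in Case (iv), the inductive hypothesis is applied only to weights whose first coordinate is at most $\lceil l_1/p\rceil+1<l_1$.

In Cases (i)–(iii) we write $\lambda=\lambda_0+p\nu$ and use the filtrations of Lemma 3.3. Note that if $\chi\le\chi'$, then both the first coordinate and the coordinate sum of $\chi'-\chi$ are non-negative.

**Case (i): the statement $(\Phi_\lambda)$.** Take $N=\Phi Z(\mu)$, with socle $\xi[m]$. Both $\lambda_0$ and $\xi$ lie in $\{\mathsf a,\mathsf b\}$.

Suppose that $\xi=\lambda_0$. The symbols live on $\nabla(\nu)$ and $\nabla(\nu-\omega_2)$, and each space of symbols is at most one-dimensional. If $\nu^2=0$, the second module is zero.

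If $\nu^2\geq1$, apply Lemma 4.2(b) with $i=2$. Here $p-a=t+1\ge2$ for $\mathsf a$, and $p-a=t\geq1$ for $\mathsf b$, so its hypothesis follows from Lemma 3.5. A symbol on $\nabla(\nu)$ therefore requires $m\in\nu-\mathbb N\alpha_1$. A symbol on $\nabla(\nu-\omega_2)$ requires $m\le\nu-\alpha_1-\alpha_2$. These conditions are incompatible.

Suppose that $\xi\ne\lambda_0$. The symbols live on $Y(\nu-\omega_2)$. If $\nu^2=0$, this is zero or an induced module, and we are done. Otherwise consider $u_3\in Y(0)$ in degree $\omega_2$, and compare the head of $\nabla(\lambda_0+p\omega_2)$ with the highest weight of $N_{-\varepsilon_2}$:

- for $\lambda_0=\mathsf b$ these are $\mathsf b$ and $\mathsf d-p\varepsilon_2$;
- for $\lambda_0=\mathsf a$ they are $\mathsf d$ and $\mathsf b+\alpha_1-p\varepsilon_2$.

In both cases the head has the larger coordinate sum. So $u_3$ is dead by Lemma 4.2(a), and Lemmas 4.1 and 5.2 finish the case.

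**Case (ii): $\lambda$ and $\mu$ both have type $\mathsf v_r$.** Take $N=Z(\mu)$. We may assume $\mu\ne\lambda$. By Lemma 4.2(c) all symbols live on $Y(\nu-\rho)$, and as before we may assume that $\nu-\rho$ is dominant.

In degree $\rho$ the head is $\langle p,p-r\rangle$, while $N_{-\varepsilon_2}$ has highest weight $\langle p,r-p\rangle$. So $u_3$ is dead, and Lemma 5.2 applies.

**Case (iii): the types $(\lambda_0,\xi)$ of $(\lambda,\mu)$ are $(\mathsf v_r,\mathsf v_{r'})$ or $(\mathsf b,\mathsf c)$.** Take $N=Z(\mu)$ and put $\kappa=\nu-\omega_2$. The symbols live on $Y(\kappa)$, on $\nabla(\nu-\rho)$ and, if $\lambda_0=\mathsf b$, on $\nabla(\nu+\varepsilon_2)$.

We first show that the first two layers together contribute at most one dimension. This is clear if $\kappa$ is not dominant, so assume that it is.

In degree $\omega_2$ the head is $\mathsf h_{r'}$ or $\mathsf b$. Its first coordinate exceeds that of $\xi+p\varepsilon_2$, so $u_2$ is dead. A symbol $\psi$ on $Y(\kappa)$ therefore kills $u_j\nabla(\kappa)$ for $j\geq2$. It is determined by the $B$-map
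$$\bar\psi:\nabla(\kappa)\to k_{m-\varepsilon_1},\qquad\bar\psi(g)=\psi(u_1g).$$
So these symbols form a space of dimension at most one.

Suppose that $\psi\neq0$ and that $\nabla(\nu-\rho)$ also carries a symbol. Then $\nu-\rho$ is dominant and
$$m\le\nu-\rho=(\nu-\varepsilon_2)-2\alpha_1-\alpha_2.\tag{5.1}$$
In degree $\rho$ the head has highest weight $\xi$, which is not a weight of $N_{\alpha_1}=Z(\xi+p\alpha_1)$. So $u_1x_3$, which has weight $\alpha_1$, is dead. Hence $\bar\psi$ kills the multiples of $x_3$. Being a $B$-map, it also kills those of $x_4$.

By the first identity in (3.1), $\bar\psi$ kills the multiples of $y_{jk}$ for $j,k\ge2$. By the second, it then kills the multiples of $x_2y_{13}$. So $\bar\psi$ is non-zero on a monomial in $x_1,x_2,y_{12}$, or on a monomial in $x_1,y_{12},y_{13}$. Thus $(\nu-\varepsilon_2)-m$ is a multiple of a single simple root, contrary to (5.1).

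It remains to treat $\nabla(\nu+\varepsilon_2)$ when $\lambda_0=\mathsf b$. This module is zero unless $\nu^1\ge1$, so we work in degree $\omega_1$. All factors of $Z(\mathsf b+p\omega_1)$ have vanishing $R^1\operatorname{ind}$. So the quotient of $\nabla(\mathsf b+p\omega_1)$ by the earlier layers is
$$\operatorname{ind}K(\mathsf c+p\omega_2)=\nabla(\mathsf c+p\omega_2),$$
and our layer is its first layer. Lemma 4.2(b), applied to $\mathsf c$ with $i=2$, shows that $y_{13}$ is dead.

By Lemmas 4.1 and 3.1, the symbols on $\nabla(\nu+\varepsilon_2)$ form a space of dimension at most one, and exist only if $m\in\nu+\varepsilon_2-\mathbb N\alpha_1$. The other two layers require $m\le\nu+\varepsilon_2-\alpha_2$. So $\hom(\lambda,\mu)\le1$.

**Case (iv): the statement $(\mathrm H_\lambda)$ in general.** We may assume that $\lambda$ and $\mu$ are linked. Every alcove has a wall in its upper closure, and the walls of types $\mathsf h_r$ and $\mathsf d$ have a vertex in $pX-\rho$ in theirs. By Lemma 2.1(a) and (2.1) we may thus assume that $\mu$ has type $\mathsf v_r$, $\mathsf a$, $\mathsf b$ or $\mathsf c$.

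Let $\mu$ have type $\mathsf v_r$. If $\lambda$ has type $\mathsf v_r$ or $\mathsf v_{r'}$, use Case (ii) or (iii). Otherwise $\lambda=\langle ip+s,jp\rangle$ with $s\in\{r,r'\}$ and $i\ge j\geq1$. If $i>j$, apply Lemma 2.1(b) with $\bar\lambda=\langle ip,jp\rangle$, and then (2.1). If $i=j$, Lemma 2.3(a) with $\alpha=\alpha_1$ replaces $\lambda$ by $\mathsf v_s+p(i,i-1)$, which has just been treated.

Now let $\mu$ have type $\mathsf a$, $\mathsf b$ or $\mathsf c$. We go through the possibilities for $\lambda$.

1. Suppose that $\lambda$ has type $\mathsf c$ or $\mathsf d$, and that $\lambda-\varepsilon_1$ is dominant. Then $\nabla(\lambda)$ is a quotient of $\Phi\nabla(\lambda-\varepsilon_1)$. Use adjointness and Case (i).

2. Suppose that $\lambda$ has type $\mathsf c$ or $\mathsf d$, and that $\lambda-\varepsilon_1$ is not dominant. Then $\lambda=\mathsf c+p(i,i)$. If $i=0$, then $\nabla(\lambda)$ is simple. Otherwise Lemma 2.3(a) with $\alpha=\alpha_1$ replaces $\lambda$ by $\mathsf b+p(i,i-1)$, which is covered by 3 or 5.

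3. Suppose that $\lambda$ and $\mu$ both have types in $\{\mathsf a,\mathsf b\}$. Then $\nabla(\mu)$ embeds in $\Phi\nabla(\mu+\varepsilon_2)$ or $\Phi\nabla(\mu-\varepsilon_2)$. Use Case (i).

4. Suppose that $\lambda=\mathsf a+p(i,j)$ and $\mu$ has type $\mathsf c$. If $j\geq1$, apply Lemma 2.1(b) with $\bar\lambda=\langle (i+1)p,jp\rangle$, and then (2.1). If $i=j=0$, then $\nabla(\lambda)$ is simple. If $j=0<i$, Lemma 2.3(a) with $\alpha=\alpha_2$ replaces $\lambda$ by $\mathsf b+p(i,1)$, which is covered by 5.

5. Suppose that $\lambda$ has type $\mathsf b$ and $\mu$ has type $\mathsf c$. This is Case (iii).

This completes the induction for odd $p$.

*Proof for $p=2$.* Let $\sigma:G\to G$ be the special isogeny with $\sigma^2=F$, and let $G_\sigma$ be its kernel. We have $\sigma^*\varepsilon_1=\varepsilon_1+\varepsilon_2$ and $\sigma^*\varepsilon_2=\varepsilon_1-\varepsilon_2$, and $\sigma^*X$ is the root lattice. The simple $G_\sigma$-modules are $k$ and $V$. Section 4, up to and including Lemma 4.1, remains valid with $G_\sigma$, $\sigma$ and $Z_\sigma(\lambda)=\operatorname{ind}_B^{G_\sigma B}\lambda$ in place of $G_1$, $F$ and $Z(\lambda)$.

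We induct on the Euclidean length of $\lambda\neq0$. The module $Z_\sigma(\omega_1)$ has dimension four, so it equals $V$. Hence $\nabla(\omega_1+\sigma^*\nu)=V\otimes\nabla(\nu)^\sigma$, and
$$\hom(\omega_1+\sigma^*\nu,\omega_1+\sigma^*m)=\hom(\nu,m).$$
This leaves the case $\lambda=\sigma^*\nu$ and $\mu=\sigma^*m$.

The weights of $Z_\sigma(0)$ are the images under $\sigma^*$ of $0,-\varepsilon_2,-\varepsilon_1,-\omega_2$, and all its $G_\sigma$-composition factors are trivial. It is a module for the parabolic of the long root $\alpha_2$, which $\sigma$ maps onto the parabolic of $\alpha_1$. So it has a filtration whose layers are the twists of $k_0$, $S\otimes-\omega_2$ and $k_{-\omega_2}$. The symbols live on $\nabla(\nu)$, $Y(\nu-\omega_2)$ and $\nabla(\nu-\omega_2)$.

The middle layer can carry a symbol only if $\nu-m$ is outside the root lattice, and the other two only if it is inside. So we are done by induction if $\nu^2=0$.

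Let $\nu^2\geq1$. In degree $\omega_2$ we have $\nabla(2\omega_1)=S^2V$. The vectors $y_{13}$ and $y_{23}$ of the first layer, and $u_3$ of the middle layer, are represented by
$$x_2^2=F_1(x_1x_2),\qquad x_1x_4+x_2x_3=F_1(x_1x_3),\qquad x_2x_4=F_1(x_1x_4).$$
Here $F_1\in\operatorname{Lie}G_\sigma$ is applied to a vector whose weight is too high to occur in the relevant $N_\eta$. So all three are dead.

The first and last layers are now separated by Lemma 3.1, exactly as in Case (i). The middle layer is covered by Lemma 5.2. ∎

## 6. Constructing homomorphisms in the remaining types

In this section $G$ is simple and not of type $A_1$, $A_2$ or $B_2$. This hypothesis is used only in the following lemma.

**Lemma 6.1.** *There are a simple reflection $s=s_i$ and a Coxeter element $c$ such that $\ell(cs)=n+1$ and $cs\le w_0s$ in the Bruhat order.*

*Proof.* We have $\ell(cs)=n+1$ whenever $s$ stands to the left of one of its neighbours in $c$. Also $cs\le w_0s$ if and only if $s\le w_0cs$, that is, if and only if $w_0cs$ does not fix $\omega_i$.

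Let $R_i^+$ be the set of positive roots not involving $\alpha_i$. Since $\ell(w_0cs)=|R^+|-n-1$, it is enough that $|R^+|-|R_i^+|>n+1$. In Bourbaki's numbering this holds:

- for $i=2$ in type $A_n$ with $n\ge4$;
- for $i=1$ in types $B_n,C_n$ with $n\ge3$, and in type $D_n$ with $n\geq4$;
- for every $i$ in the exceptional types.

In type $A_3$ take $s=s_2$ and $c=s_3s_2s_1$. Then $cs\,\omega_2=\omega_2-\alpha_1-\alpha_2-\alpha_3\ne w_0\omega_2$. ∎

Let $\mathcal U$ be the negative part of Kostant's $\mathbb Z$-form, which is the algebra of distributions of $U^-_{\mathbb Z}$. For $\lambda\in X$ let $M_{\mathbb Z}(\lambda)=\mathcal Uv_\lambda$ be the integral Verma module, and put $M(\lambda)=M_{\mathbb Z}(\lambda)\otimes k$. A vector is maximal if it is killed by $E_j^{(l)}$ for all $j$ and all $l\ge1$.

The idea of reducing singular vectors modulo $p$ after removing a common factor goes back to Carter and Payne [6] and Franklin [11].

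**Proposition 6.2.** *For every $p$ there is $\lambda\in X$ such that $M(\lambda)$ has two independent maximal vectors of the same weight.*

*Proof.* Take $s=s_i$ and $c$ as in Lemma 6.1, and number the simple roots so that $c=s_n\cdots s_1$. The integers $m_j=\langle s_{j-1}\cdots s_1s\rho,\alpha_j^\vee\rangle$ are positive, because $\ell(cs)=n+1$.

Since $cs\le w_0s$, the complex Verma module of highest weight $cs\cdot0$ contains that of highest weight $w_0s\cdot0$ [12, §§5.1–5.2]. So there is a non-zero $\Theta\in\mathcal U$ such that $\Theta v_{cs\cdot0}$ is maximal of weight $w_0s\cdot0$. As $\mathcal U$ is a domain,
$$z_0=\Theta F_n^{(m_n)}\cdots F_1^{(m_1)}$$
is non-zero. It has weight $-(s\rho-w_0s\rho)$. Fix $d$ with $z_0\notin p^d\mathcal U$.

Write $\omega_i-w_0\omega_i=\sum a_j\alpha_j$. All $a_j$ are positive integers. Let $q=p^e$ with $e$ large, and put
$$b_j=m_j+qa_j,\qquad z=\Theta F_n^{(b_n)}\cdots F_1^{(b_1)}.$$
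Define $\lambda$ by
$$\langle\lambda+\rho,\alpha_j^\vee\rangle=b_j+\sum_{l<j}b_l\langle\alpha_l,\alpha_j^\vee\rangle\qquad(1\le j\le n).$$
Then $\lambda\equiv s\cdot0\pmod{qX}$.

*Step 1: $zv_\lambda$ is maximal modulo $p^d$.* By the choice of $\lambda$ and $SL_2$ theory, the vector $v'=F_n^{(b_n)}\cdots F_1^{(b_1)}v_\lambda$ is maximal in $M_{\mathbb Z}(\lambda)$. Its weight $\lambda'$ is congruent to $cs\cdot0$ modulo $qX$.

We have $E_j^{(l)}\Theta v'=\Theta_{jl}(\lambda')v'$, where the $\Theta_{jl}:X\to\mathcal U$ are polynomial functions with rational coefficients. They are independent of $e$, and only finitely many are non-zero. All vanish at $cs\cdot0$. So for large $e$ all the $\Theta_{jl}(\lambda')$ lie in $p^d\mathcal U$.

*Step 2: $z\notin p^d\mathcal U$.* Choose $f\in\mathbb Z[U^-]$ with $z_0(f)\not\equiv0\pmod{p^d}$. Let $\pi_j:U^-\to\mathbb G_a$ be the homomorphism given by the $j$th simple root coordinate. Let $\gamma(t)=\gamma_n(t_n)\cdots\gamma_1(t_1)$, where $\gamma_j$ parametrises the root subgroup of $-\alpha_j$.

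The value of $z$ on $f\prod_j\pi_j^{qa_j}$ is the coefficient of $\prod_jt_j^{b_j}$ in the result of applying $\Theta$ to the function
$$u\longmapsto f(u\gamma(t))\prod_j(\pi_j(u)+t_j)^{qa_j}.$$
Let $H$ be the height of $cs\cdot 0-w_0s\cdot 0$. Then $\Theta$ kills every multiple of $\pi_j^{H+1}$. For large $e$, the binomial coefficients $\binom{qa_j}{l}$ with $1\le l\le H$ are divisible by $p^d$.

Modulo $p^d$ we may therefore replace the product by $\prod_j t_j^{qa_j}$. The value is then $z_0(f)$, which is non-zero modulo $p^d$.

*Step 3: the first maximal vector.* Write $z=p^{d'}z'$ with $z'\in\mathcal U\setminus p\,\mathcal U$. Then $d'<d$ by Step 2. By Step 1, $z'v_\lambda$ is a non-zero maximal vector in $M(\lambda)$. Its weight is $\lambda-\beta$, where
$$\beta=s\rho-w_0s\rho+q(\omega_i-w_0\omega_i).$$
Take a PBW basis of $\mathcal U$ in which the divided power of $F_1$ comes last. Every monomial occurring in $z$, and hence in $z'$, has $F_1$-exponent at least $b_1>q$. So $z'v_\lambda$ does not lie in the baby Verma module $\operatorname{Dist}(U_e^-)v_\lambda$.

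*Step 4: the second maximal vector.* The baby Verma module is stable under $G_eB^+$, and is contravariantly dual to $Z_e(\lambda)$. So a highest weight vector of its socle is maximal in $M(\lambda)$.

The coordinates of $s\rho$ are $-1$ in position $i$ and lie between $1$ and $4$ elsewhere. Hence $\tau=s\rho+q\omega_i$ lies in $X_e$, and $\lambda+\rho\equiv\tau\pmod{qX}$. By (2.2), the socle has highest weight $\lambda-(\tau-w_0\tau)=\lambda-\beta$. By Step 3 the two vectors are independent. ∎

To spread this example over almost all weights we use the twisted maps of [7, §4].

**Lemma 6.3.** *Let $\lambda=(q-1)\rho+\tau+q\nu$, where $q=p^e$, $\tau\in X_e$ and $\nu$ is dominant. If $\Delta(\nu)$ is ambiguous, then so is $\Delta(\lambda)$.*

*Proof.* Put $\xi=(q-1)\rho+w_0\tau$. Inducing the map from $Z_e(\lambda)$ onto its head gives a map $\nabla(\lambda)\to L(\xi)\otimes\nabla(\nu)^{F^e}$. We claim that it is onto.

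We have $\nabla((q-1)\rho)=Z_e((q-1)\rho)$. Multiplying by a highest weight section of $\nabla(\tau)$ shows that $\nabla((q-1)\rho+\tau)$ maps onto $Z_e((q-1)\rho+\tau)$. This proves the claim for $\nu=0$. Multiplying by $\nabla(\nu)^{F^e}$ proves it in general.

Since $L(\xi)\otimes\nabla(\nu')^{F^e}\subseteq\nabla(\xi+q\nu')$, we obtain $\hom(\lambda,\xi+q\nu')\ge\hom(\nu,\nu')$. ∎

*Proof of Theorem 1.1.* (ii) Take $\lambda$ and $\beta$ as in Proposition 6.2. The equations for a maximal vector of weight $\nu-\beta$ in $M(\nu)$ depend only on $\nu$ modulo some power of $p$. If each $\nu^j$ is at least the coefficient of $\alpha_j$ in $\beta$, then $M(\nu)$ and $\Delta(\nu)$ agree in all weights $\geq\nu-\beta$.

So there are a dominant weight $\lambda_*$ and a power $Q$ of $p$, exceeding every coordinate of $\lambda_*+\rho$, such that $\Delta(\nu)$ is ambiguous for all $\nu\in\lambda_*+QX^+$.

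Now let $\chi$ be dominant, and expand $\chi+\rho=\sum_jQ^j\chi_j$, with all coordinates of each $\chi_j$ in $[0,Q)$. By Lemma 6.3, $\Delta(\chi)$ is ambiguous as soon as some $\chi_j$ equals $\lambda_*+\rho$. Only $(Q^n-1)^l$ expansions with $l$ digits avoid this value. Taking $l$ minimal with $Q^l>C$ gives (ii).

(i) Suppose that $\lambda-\mu$ lies in the root lattice of the reductive group $G$. Then the Hom-space is the tensor product of the corresponding spaces for the simply connected covers of the simple factors. In type $A_1$ all weight spaces of Weyl modules are one-dimensional, and Theorems 5.1 and 5.3 cover types $A_2$ and $B_2$.

If a factor has any other type, the weights of $G$ restrict to a subgroup of finite index in its weight lattice. By (ii), that subgroup contains the highest weight of an ambiguous Weyl module. ∎

## 7. An example

Let $G=SL_4$ and $p=3$, and write weights in terms of the $\omega_i$. Put
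$$\lambda=(13,10,7),\qquad\beta=4\rho=6\alpha_1+8\alpha_2+6\alpha_3.$$
The modules $M(\lambda)$ and $\Delta(\lambda)$ agree down to the weight $\lambda-\beta$. By (2.2) with $\tau=2\rho$, the vector $\prod_{\alpha>0}F_\alpha^{(2)}v_\lambda$ is maximal of weight $\lambda-\beta$. A second maximal vector of this weight is
$$(F_1F_2+F_2F_1)\,F_3^{(6)}F_2^{(7)}F_1^{(5)}v_\lambda .$$

To check this, recall that $F_j^{(b)}v_\chi$ is maximal when $0<b<9$ and $\chi^j+1\equiv b\pmod9$. The first three steps use $14\equiv5$, $16\equiv7$ and $15\equiv6$, and end at a maximal vector $v'$ of weight $(10,7,2)$. The operators $E_1$ and $E_2$ send $(F_1F_2+F_2F_1)v'$ to $21F_2v'=0$ and $15F_1v'=0$.

The PBW monomial $F_3^{(5)}F_{\alpha_1+\alpha_2+\alpha_3}F_2^{(7)}F_1^{(5)}$ occurs in the second vector with coefficient $\pm1$. So the two vectors are independent, and $\hom((13,10,7),(9,6,3))\geq2$.

## 8. Homomorphisms for the symmetric group

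Let $p$ be odd, and let $\lambda,\mu$ be partitions of $d$ with at most $n$ parts. Carter and Lusztig [5, Theorem 3.7] proved that
$$\operatorname{Hom}_{k\Sigma_d}(S^\lambda,S^\mu)\cong\operatorname{Hom}_{GL_n}(\nabla(\lambda),\nabla(\mu)).$$
Theorem 1.1 therefore gives the following.

**Corollary 8.1.** *Let $p$ be odd. The Hom-spaces between Specht modules labelled by partitions with at most $n$ parts are all at most one-dimensional if and only if $n\le3$.*

*For $n\geq4$, consider the partitions $\lambda$ with at most $n$ parts and $\lambda_1\le C$. The proportion of them for which some $\mu$ with at most $n$ parts has $\dim\operatorname{Hom}(S^\lambda,S^\mu)\ge2$ tends to $1$ as $C\to\infty$.*

For instance, Section 7 shows that $\operatorname{Hom}(S^{(30,17,7)},S^{(24,15,9,6)})$ has dimension at least two when $p=3$.

## 9. Levi factors and integral extensions

Let $G$ be any connected reductive group. If $\lambda-\mu$ lies in the span of a set $I$ of simple roots, a theorem of Donkin (see [7, §12]) says that $\hom(\lambda,\mu)$ can be computed in the Levi factor for $I$.

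**Corollary 9.1.** *If $\lambda-\mu\in\mathbb ZI$ and every component of $I$ has type $A_1$, $A_2$ or $B_2$, then $\hom(\lambda,\mu)\le1$.*

Akin and Buchsbaum [1] found that the integral $\mathrm{Ext}^1$ groups between Weyl modules for $GL_2$ are cyclic. Buchsbaum and Flores de Chela [3] found the same for $GL_3$ when the weights differ by a multiple of a root. Since Theorem 1.1 holds for all primes, it shows exactly how far this extends.

**Corollary 9.2.** *Let $G_{\mathbb Z}$ be a split reductive group over $\mathbb Z$. The groups $\operatorname{Ext}^1_{G_{\mathbb Z}}(\Delta_{\mathbb Z}(\mu),\Delta_{\mathbb Z}(\lambda))$ are all cyclic if and only if every component of the root system has type $A_1$, $A_2$ or $B_2$.*

*Proof.* These groups are finite, and vanish when $\lambda=\mu$. For $\lambda\neq\mu$ there are no non-zero integral homomorphisms. The universal coefficient theorem [14, I.4.18] then shows that the $p$-torsion subgroup has rank $\hom(\lambda,\mu)$, computed in characteristic $p$. A finite abelian group is cyclic exactly when all these ranks are at most one. ∎
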